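\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[teor]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\length}{length}
\newcommand{\insstable}{\mathrm{SStar_{st}}}
\newcommand{\cons}{\mathrm{cons}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
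\newcommand{\fc}{\mathfrak{c}}

\title[Length functions and stable operations]{The length functions and the stable operations of an arbitrary Pr\"ufer domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the length functions and the stable semistar operations of every Pr\"ufer domain. Stable operations correspond to pairs of families of compact sets of primes that are closed under a relative Cantor--Bendixson process; in particular, their lattice is determined by the spectrum and by the set of idempotent primes. Every length function has a unique normal form, consisting of a localizing system, a measure on the spectrum and a measure on the branched idempotent primes. The previous classifications required the sets of minimal primes to be finite or scattered.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{length function} on a ring assigns to each module a value in $[0,\infty]$, additively on exact sequences and continuously on directed unions. Northcott and Reufel \cite{NR}, who introduced the notion, determined the length functions of valuation domains (see also \cite{Zanardo}), and V\'amos \cite{Vamos} determined those of Noetherian rings. On a domain, the length functions taking only the values $0$ and $\infty$ carry the same information as localizing systems, hereditary torsion classes, or \emph{stable semistar operations} \cite{FH,length}.

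For Pr\"ufer domains, these objects have been classified under progressively weaker restrictions on the spectrum. Brandal and Barbut \cite{BB} described the hereditary torsion classes in the $h$-local case. Spirito classified stable operations \cite{towards} and length functions \cite{length} when each ideal has finitely many minimal primes. With the derived sequence of a pre-Jaffard family, he then reached the stable operations of one-dimensional domains with scattered maximal space \cite{derived}, and later those of Pr\"ufer domains in which each ideal has a scattered set of minimal primes \cite{radical}. In all these results the global object is assembled from objects attached to single primes. This is not possible in general, as the ring of all algebraic integers shows (see \cite{towards} and Example \ref{ex:algint}).

In this paper we solve both classification problems for all Pr\"ufer domains. In place of single primes we use \emph{cells}, that is, sets of minimal primes of a finitely generated ideal that are compact in the inverse topology. Each cell has an associated ideal, and in Section \ref{sect:cells} we show that these ideals and the radical ideals are enough to take apart any module.

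Section \ref{sect:stable} contains the classification of stable operations (Theorem \ref{teor:stable}). They correspond to pairs formed by a family of Zariski-closed sets and a family of cells, subject to explicit topological conditions. Consequently, the lattice of stable operations depends only on the spectrum and on which primes are idempotent (Corollary \ref{cor:invariance}); this was proved in \cite{radical} under the scatteredness hypothesis above.

In Sections \ref{sect:measures} and \ref{sect:classification} we treat all length functions. The main result (Theorem \ref{teor:length}) is that they are exactly the sums
\begin{equation*}
\ell=\sigma_\cF+\ell_\mu+\ell_\nu.
\end{equation*}
Here $\sigma_\cF$ is the $\{0,\infty\}$-valued function of a localizing system $\cF$, the function $\ell_\mu$ averages the composition lengths of the localizations with respect to a measure $\mu$ on the spectrum, and $\ell_\nu$ averages rank one valuations with respect to a measure $\nu$ on the branched idempotent primes. The triple $(\cF,\mu,\nu)$ is unique once we discard the part that is hidden by infinite values. In Section \ref{sect:dim1} we spell out the results in dimension $1$, where they include the dull Pr\"ufer domains that are beyond the reach of the derived sequence of \cite{derived}.

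\section{Preliminaries}
From now on, $D$ is a Pr\"ufer domain, different from its quotient field $K$. The letters $\fa,\fb,\fc$ always stand for nonzero finitely generated (hence invertible) ideals, possibly equal to $D$. Colon ideals are taken in $D$. We write $\V(I)$ for the set of primes containing $I$, $\D(I)$ for its complement and $\Min(I)$ for the set of minimal primes of $I$.

The sets $\V(I)$, with $I$ finitely generated, are a basis of the \emph{inverse topology} of $\Spec(D)$. Together with their complements they generate the \emph{constructible topology}; the resulting space $\Spec(D)^\cons$ is compact, Hausdorff and totally disconnected \cite[Chapter 1]{DST}. Compact spaces are not assumed to be Hausdorff.

\subsection{Branched primes}
We refer to \cite{Gilmer} for the basic theory of Pr\"ufer domains. For every ideal $I$ and every finitely generated ideal $H$ we have
\begin{equation}\label{eq:colon}
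I=(I+H)(I:H),
\end{equation}
as one checks locally. In particular, $(\fc:\fb)$ is finitely generated.

A prime $P$ is \emph{branched} if it is minimal over some $\fa$. In this case there is a largest prime $P^-\subsetneq P$, and $D_P/P^-D_P$ is a valuation domain of rank one. Its valuation induces a map $v_P\colon D_P\longrightarrow[0,\infty]$, unique up to a positive factor, which is infinite exactly on $P^-D_P$. For an ideal $I$, let
\begin{equation*}
v_P(I):=\inf_{x\in I}v_P(x),\qquad \W(I):=\{P\text{ branched}\mid v_P(I)>0\}.
\end{equation*}
Then $v_P(IJ)=v_P(I)+v_P(J)$, and $P\in\Min(\fa)$ if and only if $0<v_P(\fa)<\infty$. Since the ideals of a valuation domain form a chain,
\begin{equation}\label{eq:compare}
v_P(I)>v_P(J)\ \Longrightarrow\ ID_M\subseteq JD_M\text{ for every prime }M\supseteq P.
\end{equation}
A branched prime $P$ is idempotent if and only if $v_P(P)=0$. If $J$ is a radical ideal, then
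\begin{equation}\label{eq:radical}
v_P(J)=\begin{cases}
0 & \text{if }P\notin\V(J),\\
v_P(P) & \text{if }P\in\Min(J),\\
\infty & \text{otherwise}.
\end{cases}
\end{equation}

\subsection{Localizing systems and length functions}\label{sect:locsys}
A \emph{localizing system} is a nonempty set $\cF$ of ideals that is closed under passing to larger ideals and such that $J\in\cF$ whenever there is an $I\in\cF$ with $(J:x)\in\cF$ for all $x\in I$. It is \emph{proper} if $(0)\notin\cF$. A localizing system is closed under products. A module is \emph{$\cF$-torsion} if the annihilators of its elements are in $\cF$. This class of modules is closed under submodules, quotients, extensions and sums, and the quotient of a module by its largest $\cF$-torsion submodule has no $\cF$-torsion \cite[Chapter VI]{Stenstrom}.

A \emph{stable semistar operation} is a closure operation $\star$ on the nonzero $D$-submodules of $K$ that commutes with finite intersections and with multiplication by nonzero elements of $K$. The map $\star\mapsto\{I\mid 1\in I^\star\}$ is an order isomorphism from the set $\insstable(D)$ of these operations onto the set of proper localizing systems \cite[Section 2]{FH}.

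\begin{lemma}\label{lemma:generated}
Let $\cG$ be a nonempty set of ideals closed under passing to larger ideals, and let $\cF$ be the localizing system it generates. Then, every nonzero $\cF$-torsion module has a nonzero element with annihilator in $\cG$.
\end{lemma}
\begin{proof}
If a module $M$ has no such element, neither has its injective hull $E$. The localizing system $\{I\mid\mathrm{Hom}(D/I,E)=0\}$ then contains $\cG$, hence $\cF$, and so $M$ has no $\cF$-torsion.
\end{proof}

A \emph{length function} is a map $\ell$ from $D$-modules to $[0,\infty]$ such that $\ell(0)=0$, $\ell$ is additive on short exact sequences, and $\ell(M)$ is the supremum of $\ell$ on the finitely generated submodules of $M$. For a localizing system $\cF$, we denote by $\sigma_\cF$ the length function that is $0$ on $\cF$-torsion modules and $\infty$ on all other modules.

\begin{lemma}\label{lemma:zorn}
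Let $\ell,\ell'$ be length functions. If every nonzero quotient of $M$ has a nonzero submodule on which $\ell$ and $\ell'$ agree, then $\ell(M)=\ell'(M)$.
\end{lemma}
\begin{proof}
By Zorn's lemma, there is a submodule $N$ maximal with $\ell(N)=\ell'(N)$. By additivity and the hypothesis, $M/N=0$.
\end{proof}

\begin{lemma}\label{lemma:tau}
Let $\ell$ be a length function, and set $\tau(I):=\ell(D/I)$.
\begin{enumerate}[(a)]
\item\label{tau:mod} $\tau(I\cap J)+\tau(I+J)=\tau(I)+\tau(J)$.
\item\label{tau:cont} If $I$ is a directed union of ideals $I_\alpha$ with $\tau(I_\alpha)<\infty$, then $\tau(I)=\inf_\alpha\tau(I_\alpha)$.
\item\label{tau:inv} $\ell(\fb/\fb I)=\tau(I)$.
\item\label{tau:prod} $\tau(IJ)\leq\tau(I)+\tau(J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part \ref{tau:mod} follows from additivity. For \ref{tau:cont}, fix $\beta$ and note that $\tau(I_\alpha)=\tau(I_\beta)-\ell(I_\alpha/I_\beta)$ when $I_\alpha\supseteq I_\beta$.

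\ref{tau:inv} For $s\in D$, let $\Gamma_s(M)$ be the kernel of $M\to M_s$. The module $M_s$ is an increasing union of copies of $M/\Gamma_s(M)$, so $\ell(M)=\ell(\Gamma_s(M))+\ell(M_s)$. Choose $s_1,\ldots,s_n$ generating the unit ideal such that each $\fb D_{s_i}$ is principal, and set $M_0:=M$, $M_i:=\Gamma_{s_i}(M_{i-1})$. Then $M_n=0$ and $\ell(M)=\sum_i\ell((M_{i-1})_{s_i})$. Since $\fb$ is flat, the same procedure applied to $\fb\otimes M$ yields the modules $(\fb\otimes M_{i-1})_{s_i}\simeq(M_{i-1})_{s_i}$. Hence $\ell(\fb\otimes M)=\ell(M)$; now take $M=D/I$.

\ref{tau:prod} If $J\neq(0)$, then $J/IJ$ is the directed union of the images of the modules $\fb/\fb I$ with $\fb\subseteq J$. Thus $\ell(J/IJ)\leq\tau(I)$.
\end{proof}

\subsection{Measures}
A \emph{Radon measure} on a compact Hausdorff space $X$ is a finite regular Borel measure. By a \emph{content} on a lattice of sets we mean an increasing real function $m$ with $m(\emptyset)=0$ and $m(E\cup E')+m(E\cap E')=m(E)+m(E')$. We use the following classical facts.
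\begin{enumerate}[(M1)]
\item\label{M:dini} The integral with respect to a Radon measure commutes with infima of downward directed families of nonnegative continuous real functions \cite[Proposition 7.12]{Folland}.
\item\label{M:closed} A content on the closed subsets of $X$ such that $m(\bigcap E_\alpha)=\inf m(E_\alpha)$ for all downward directed families extends to a unique Radon measure \cite[\S\S53--54]{Halmos}.
\item\label{M:clopen} If $X$ is totally disconnected, a content on a lattice that contains $\emptyset$ and $X$ and generates the Boolean algebra of clopen sets extends to a unique Radon measure. (It extends to the Boolean algebra by the Smiley--Horn--Tarski theorem \cite{HT}, and then the Riesz theorem applies.)
\end{enumerate}

A Borel measure $\mu$ on a Hausdorff space is \emph{carried} by a family $\cA$ of Borel sets if $\mu(E)=\sup_{A\in\cA}\mu(E\cap A)$ for all Borel sets $E$. It is \emph{tight} if, for all Borel sets $E$,
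\begin{equation*}
\mu(E)=\sup\{\mu(Y)\mid Y\subseteq E\text{ compact},\ \mu(Y)<\infty\}.
\end{equation*}
We do not assume local finiteness; for instance, counting measures are tight. The restriction of a tight measure to a compact set of finite measure is Radon. Conversely, let $\cA$ be a nonempty family of compact sets closed under finite unions, and let $(m_A)_{A\in\cA}$ be Radon measures on its members, compatible under restriction. Then $E\mapsto\sup_Am_A(E\cap A)$ is a tight measure that extends each $m_A$ and is carried by $\cA$; we say that it is obtained by \emph{gluing} the $m_A$.

\section{Cells}\label{sect:cells}
The sets $\Min(\fa)$ will always have the inverse topology. Since $\Spec(D)$ is a tree, each $M\in\V(\fa)$ contains exactly one minimal prime of $\fa$, which we call $r_\fa(M)$. The first lemma is essentially the Yosida representation \cite{Yosida}, for the lattice-ordered group of invertible ideals.

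\begin{lemma}\label{lemma:yosida}
Let $\fa$ be a nonzero finitely generated ideal.
\begin{enumerate}[(a)]
\item\label{yosida:cont} For every ideal $I$, the map $\Min(\fa)\to[0,\infty]$, $P\mapsto v_P(I)/v_P(\fa)$, is upper semicontinuous. It is continuous if $I$ is finitely generated.
\item\label{yosida:open} For every $\fb$, the set $\Min(\fa)\cap\Min(\fb)$ is open in $\Min(\fa)$.
\item\label{yosida:r} The map $r_\fa\colon\V(\fa)\to\Min(\fa)$ is continuous when $\V(\fa)$ has the Zariski topology, and $\Min(\fa)$ is compact and Hausdorff.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p\geq0$ and $q\geq1$ be integers. By \eqref{eq:colon}, we have $v_P(\fb)/v_P(\fa)>p/q$ if and only if $P\supseteq(\fb^q:\fa^p)$, and $v_P(\fb)/v_P(\fa)<p/q$ if and only if $P\supseteq(\fa^p:\fb^q)$. Both conditions are open. This proves \ref{yosida:cont} for finitely generated ideals (the zero ideal gives a constant map), and the general case follows by taking infima. Part \ref{yosida:open} follows, since the set in question is defined by $0<v_P(\fb)/v_P(\fa)<\infty$.

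If $M\in\V(\fa)$, then $r_\fa(M)D_M=\rad(\fa D_M)$. Hence $\fb\subseteq r_\fa(M)$ if and only if $(\fa:\fb^n)\nsubseteq M$ for some $n$, which is a Zariski-open condition. Thus $r_\fa$ is continuous and its image is compact. Two distinct primes of $\Min(\fa)$ are comaximal, so they are separated by open sets of the form $\V(x)$ and $\V(1-x)$.
\end{proof}

\begin{defin}
A \emph{cell} is a compact (equivalently, closed) subset of some $\Min(\fa)$. If $C\subseteq\Min(\fa)$ is a cell, we denote by $C^\uparrow$ the set of primes containing a member of $C$, and we set
\begin{equation*}
\fa_C:=\{x\in D\mid x\in\fa D_M\text{ for all }M\in C^\uparrow\}.
\end{equation*}
\end{defin}

The set $C^\uparrow=r_\fa^{-1}(C)$ is Zariski-closed, and $C$ is the set of its minimal elements.

\begin{lemma}\label{lemma:cellideal}
Let $C,C',C_\alpha$ be cells contained in $\Min(\fa)$.
\begin{enumerate}[(a)]
\item\label{cell:local} $\fa_CD_M=\fa D_M$ if $M\in C^\uparrow$, and $\fa_CD_M=D_M$ for all other primes $M$. In particular, $\V(\fa_C)=C^\uparrow$.
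\item\label{cell:lattice} $\fa_{C\cup C'}=\fa_C\cap\fa_{C'}$ and $\fa_{\bigcap C_\alpha}=\sum\fa_{C_\alpha}$.
\item\label{cell:power} If $\inf_{P\in C}v_P(I)/v_P(\fa)>0$, then $\fa_C$ contains a power of $I$.
\item\label{cell:change} If $E\subseteq\Min(\fb)$ is a cell containing $C$, then $\fa_C$ contains a power of $\fb_E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part \ref{cell:power} follows from \eqref{eq:compare}, taking $n$ such that $v_P(I^n)>v_P(\fa)$ on $C$. The first half of \ref{cell:local} holds because $\fa\subseteq\fa_C$. If $M\notin C^\uparrow$, there is an $s\notin M$ lying in every prime of the closed set $C^\uparrow$. The continuous function $v_P(s)/v_P(\fa)$ is positive on the compact set $C$, so a power of $s$ is in $\fa_C$ by \ref{cell:power}. This proves \ref{cell:local}, and \ref{cell:lattice} can now be checked locally. Finally, $v_P(\fb_E)/v_P(\fa)=v_P(\fb)/v_P(\fa)$ is continuous and positive on $C$, so \ref{cell:change} follows from \ref{cell:power}.
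\end{proof}

The spaces $\Min(\fa)$ overlap, and each suggests its own normalization of the valuations. We remove this ambiguity by a choice. Fix a well-ordered family $(\fa_\xi)$ such that every branched prime is minimal over some $\fa_\xi$, and let
\begin{equation*}
B_\xi:=\Min(\fa_\xi)\setminus\bigcup_{\eta<\xi}\Min(\fa_\eta).
\end{equation*}
By Lemma \ref{lemma:yosida}\ref{yosida:open}, the $B_\xi$ are cells, and they partition the set of branched primes. We denote by $\Br(D)$ their topological sum, and we normalize the valuations by requiring that $v_P(\fa_\xi)=1$ for $P\in B_\xi$. Then $P\mapsto v_P(I)$ is upper semicontinuous on $\Br(D)$, and it is continuous if $I$ is finitely generated. Since $v_P(P)=v_P(\rad(\fa_\xi))$ on $B_\xi$, the idempotent primes form a Borel subset of $\Br(D)$.

A \emph{standard cell} is a closed subset $C$ of some $B_\xi$; in this case we put $Q_C:=(\fa_\xi)_C$. By Lemma \ref{lemma:cellideal}\ref{cell:local},
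\begin{equation}\label{eq:QC}
v_P(Q_C)=1\text{ if }P\in C,\qquad v_P(Q_C)\in\{0,\infty\}\text{ if }P\in\Br(D)\setminus C.
\end{equation}

Both classifications rest on the next result.
\begin{prop}\label{prop:devissage}
Let $I$ be an ideal that is not radical. Then, there are an element $y\notin I$ and a standard cell $C$ such that $\inf_{P\in C}v_P(I)>0$ and $(I:y)$ contains a power of $Q_C$.
\end{prop}
\begin{proof}
Take $x\notin I$ with $x^2\in I$, and put $\fa:=xD$ and $J:=(I:x)$. Then $\fa\subseteq J\neq D$, and $E:=r_\fa(\V(J))$ is a nonempty cell. Since $\V(J)\subseteq E^\uparrow$, Lemma \ref{lemma:cellideal}\ref{cell:local} gives $\fa_E\subseteq J$. If $M\in\V(J)$, then $x\notin ID_M$ and so $ID_M\subseteq xD_M$. Hence $v_P(I)\geq v_P(x)$ for all $P\in E$.

Let $\xi$ be the least index such that $E\cap\Min(\fa_\xi)$ is nonempty. This set is open in $E$ and is contained in $B_\xi$. As $E$ is compact and Hausdorff, it has a nonempty open subset $U$ whose closure $C$ is contained in $B_\xi$. Then $C$ is a standard cell, and $\inf_Cv_P(I)\geq\min_Cv_P(x)>0$.

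There is an $M\in\V(J)$ with $r_\fa(M)\in U$, and $\fa_{E\setminus U}\nsubseteq M$. Thus we can pick $s\in\fa_{E\setminus U}\setminus J$, and $y:=sx$ is not in $I$. Moreover,
\begin{equation*}
s\fa_C\subseteq\fa_{E\setminus U}\cap\fa_C=\fa_E\subseteq J.
\end{equation*}
Hence $(I:y)$ contains $\fa_C$, which contains a power of $Q_C$ by Lemma \ref{lemma:cellideal}\ref{cell:change}.
\end{proof}

\section{Stable operations}\label{sect:stable}
Let $\cA$ be a family of sets. A space $X$ is \emph{$\cA$-scattered} if every nonempty closed subset of $X$ has a nonempty relatively open subset that is contained in a member of $\cA$. Equivalently, $X$ is exhausted by the transfinite process that removes, at each step, all open sets contained in a member of $\cA$ (compare \cite{Stone}). If $\cA$ is the family of singletons, this is the Cantor--Bendixson process. In this section, Zariski-closed sets carry the Zariski topology, while cells carry the inverse topology.

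\begin{defin}
A family $\cZ$ of Zariski-closed subsets of $\Spec(D)$ is \emph{saturated} if it contains all $\cZ$-scattered Zariski-closed sets. A family $\cC$ of cells is \emph{saturated} if it contains all $\cC$-scattered cells. A pair $(\cZ,\cC)$ of saturated families is \emph{admissible} if:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $C^\uparrow\in\cZ$ for every $C\in\cC$;
\item\label{A2} if $F\in\cZ$, and $C\subseteq F$ is a cell containing no idempotent minimal element of $F$, then $C\in\cC$.
\end{enumerate}
\end{defin}

A saturated family contains $\emptyset$ and the closed subsets of its members. By \eqref{eq:radical}, if $F=\V(J)$ with $J$ radical, the hypothesis on $C$ in \ref{A2} says exactly that $C\subseteq\W(J)$.

To a localizing system $\cF$ we associate the families
\begin{equation*}
\cZ_\cF:=\{\V(I)\mid I\in\cF\},\qquad\cC_\cF:=\{C\text{ a cell}\mid\fa_C\in\cF\}.
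\end{equation*}
By Lemma \ref{lemma:cellideal}\ref{cell:change}, the condition $\fa_C\in\cF$ does not depend on the choice of $\fa$ with $C\subseteq\Min(\fa)$, and it passes to smaller cells. In the other direction, we set
\begin{equation*}
\cF(\cZ,\cC):=\{I\mid\V(I)\in\cZ,\text{ and every cell contained in }\W(I)\text{ is in }\cC\}.
\end{equation*}

\begin{lemma}\label{lemma:baire}
Let $Y\subseteq\Min(\fa)$ be a nonempty cell contained in $\W(I)$. Then, there are an $\varepsilon>0$ and a nonempty open subset $U$ of $Y$ such that $v_P(I)/v_P(\fa)\geq\varepsilon$ on the closure $\overline{U}$ of $U$ in $Y$.
\end{lemma}
\begin{proof}
The closed sets defined by $v_P(I)/v_P(\fa)\geq1/n$ cover the compact Hausdorff space $Y$. By Baire's theorem, one of them has nonempty interior.
\end{proof}

\begin{prop}\label{prop:FtoPair}
If $\cF$ is a localizing system, then $(\cZ_\cF,\cC_\cF)$ is admissible and $\cF=\cF(\cZ_\cF,\cC_\cF)$.
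\end{prop}
\begin{proof}
Let $J$ be a radical ideal such that $\V(J)$ is $\cZ_\cF$-scattered, and let $J'/J$ be the $\cF$-torsion submodule of $D/J$. The ideal $J'$ is radical, because $(J:x^n)=(J:x)$ for all $n\geq 1$. If $J'\neq D$, there are $x\in D$ and $I\in\cF$ with $\emptyset\neq\D(x)\cap\V(J')\subseteq\V(I)$. Then $x\notin J'$ and $xI\subseteq J'$, which is impossible since $D/J'$ has no $\cF$-torsion. Thus $J'=D$ and $J\in\cF$. Hence $\cZ_\cF$ is saturated.

Let $C\subseteq\Min(\fa)$ be a $\cC_\cF$-scattered cell. By Lemma \ref{lemma:cellideal}\ref{cell:lattice}, there is a smallest closed $E\subseteq C$ such that $\fa_E/\fa_C$ is $\cF$-torsion. If $E\neq\emptyset$, then $E$, being regular, has a nonempty open subset $U$ with $\overline{U}\in\cC_\cF$. The module $\fa_{E\setminus U}/\fa_E$ is killed by $\fa_{\overline{U}}\in\cF$, so $\fa_{E\setminus U}/\fa_C$ is $\cF$-torsion, against the minimality of $E$. Thus $E=\emptyset$ and $\fa_C\in\cF$. Hence $\cC_\cF$ is saturated.

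If $I\in\cF$, every cell contained in $\W(I)$ is $\cC_\cF$-scattered, by Lemmas \ref{lemma:baire} and \ref{lemma:cellideal}\ref{cell:power}; so it belongs to $\cC_\cF$. This proves \ref{A2} and the inclusion $\cF\subseteq\cF(\cZ_\cF,\cC_\cF)$. Condition \ref{A1} holds because $C^\uparrow=\V(\fa_C)$.

Finally, take $I\in\cF(\cZ_\cF,\cC_\cF)$, and let $I'/I$ be the $\cF$-torsion submodule of $D/I$. If $I'$ is not radical, let $y$ and $C$ be obtained by applying Proposition \ref{prop:devissage} to $I'$. Then $C\subseteq\W(I')\subseteq\W(I)$, so $Q_C\in\cF$ and $y$ gives a nonzero $\cF$-torsion element of $D/I'$, a contradiction. Thus $I'$ contains $\rad(I)$, which belongs to $\cF$ since $\V(I)\in\cZ_\cF$. Hence $D/I'$ is $\cF$-torsion, so $I'=D$ and $I\in\cF$.
\end{proof}

\begin{prop}\label{prop:PairtoF}
If $(\cZ,\cC)$ is admissible, then $\cF:=\cF(\cZ,\cC)$ is a localizing system, and $(\cZ_\cF,\cC_\cF)=(\cZ,\cC)$.
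\end{prop}
\begin{proof}
The set $\cF$ contains $D$ and is closed under passing to larger ideals. Suppose that $I\in\cF$ and that $(J:x)\in\cF$ for all $x\in I$; we show that $J\in\cF$.

Let $Y\subseteq\V(J)$ be nonempty and closed. Either $Y\subseteq\V(I)$, or there is an $x\in I$ such that $\emptyset\neq Y\cap\D(x)\subseteq\V((J:x))$. Hence $\V(J)$ is $\cZ$-scattered, and so it is in $\cZ$.

Let $C\subseteq\Min(\fa)$ be a cell contained in $\W(J)$, and let $Y\subseteq C$ be nonempty and closed. For an ideal $H$, write $f_H(P):=v_P(H)/v_P(\fa)$. By Lemma \ref{lemma:baire}, $f_J\geq\varepsilon>0$ on the closure of a nonempty open subset $U$ of $Y$. If $f_I\geq\varepsilon/2$ on $U$, the same holds on $\overline{U}$, and thus $\overline{U}\in\cC$. Otherwise, there are an $x\in I$ and a nonempty open $U'\subseteq U$ such that $f_{xD}\leq\varepsilon/2$ on $\overline{U'}$. By \eqref{eq:colon} we have $f_J\leq f_{xD}+f_{(J:x)}$, so $\overline{U'}\subseteq\W((J:x))$ and $\overline{U'}\in\cC$. Hence $C$ is $\cC$-scattered, and so it is in $\cC$. Therefore $J\in\cF$.

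The inclusion $\cZ_\cF\subseteq\cZ$ holds by definition, and the opposite one by \ref{A2}. Since $C\subseteq\W(\fa_C)$, we also have $\cC_\cF\subseteq\cC$. Conversely, let $C\in\cC$, with $C\subseteq\Min(\fa)$. Then $\V(\fa_C)=C^\uparrow\in\cZ$ by \ref{A1}. Let $Y$ be a nonempty cell contained in $C^\uparrow$. The set $Y\cap C=Y\cap\Min(\fa)$ is open in $Y$ by Lemma \ref{lemma:yosida}\ref{yosida:open}; if it is empty, then $Y\in\cC$ by \ref{A2}. In both cases, $Y$ has a nonempty open subset contained in a member of $\cC$. Thus all cells contained in $\W(\fa_C)\subseteq C^\uparrow$ are $\cC$-scattered, and $\fa_C\in\cF$.
\end{proof}

\begin{teor}\label{teor:stable}
Let $D$ be a Pr\"ufer domain. The map $\cF\mapsto(\cZ_\cF,\cC_\cF)$ is an order isomorphism from the set of localizing systems of $D$ onto the set of admissible pairs, ordered by inclusion, and its inverse is $(\cZ,\cC)\mapsto\cF(\cZ,\cC)$. In particular, $\insstable(D)$ is order-isomorphic to the set of admissible pairs such that $\Spec(D)\notin\cZ$.
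\end{teor}
\begin{proof}
Both maps preserve inclusions, and they are inverse to each other by Propositions \ref{prop:FtoPair} and \ref{prop:PairtoF}. The system $\cF$ is proper exactly when $\Spec(D)\notin\cZ_\cF$.
\end{proof}

The family $\cZ_\cF$ records the radical ideals of $\cF$. The \emph{radical} operations, for which $\rad(I)\in\cF$ implies $I\in\cF$, were shown in \cite{radical} to depend only on the spectrum. We can now treat all stable operations.

\begin{cor}\label{cor:invariance}
Let $D_1,D_2$ be Pr\"ufer domains, and let $\phi\colon\Spec(D_1)\to\Spec(D_2)$ be a homeomorphism such that $P$ is idempotent if and only if $\phi(P)$ is. Then, $\phi$ induces an order isomorphism $\insstable(D_1)\simeq\insstable(D_2)$.
\end{cor}
\begin{proof}
The sets $\V(\fa)$ are the proper closed sets with compact complement. Hence $\phi$ preserves them, as well as inclusions of primes, the inverse topology and cells. Thus it preserves admissible pairs.
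\end{proof}

Families of sets, as opposed to sets of primes, are only needed for systems with uncountably many generators.
\begin{cor}
An ideal $I$ belongs to the localizing system generated by a sequence $I_1,I_2,\ldots$ of ideals if and only if $\V(I)\subseteq\bigcup_n\V(I_n)$ and $\W(I)\subseteq\bigcup_n\W(I_n)$.
\end{cor}
\begin{proof}
The conditions are necessary because $\{H\mid H\nsubseteq P\}$ and, for branched $P$, $\{H\mid v_P(H)=0\}$ are localizing systems. Suppose that they hold, and let $\cF$ be the system generated by the $I_n$. Any cell $C\subseteq\Min(\fa)$ contained in $\W(I)$ is covered by the countably many cells defined by $v_P(I_n)/v_P(\fa)\geq1/k$, so it is $\cC_\cF$-scattered by Baire's theorem. Let $Y\subseteq\V(I)$ be nonempty and closed. If no $\V(I_n)$ contained a nonempty open subset of $Y$, we could choose $x_n\in I_n$ such that all the sets $Y\cap\D(x_1\cdots x_n)$ are nonempty. By compactness of $\Spec(D)^\cons$ they would have a common point, lying in no $\V(I_n)$. Thus $\V(I)$ is $\cZ_\cF$-scattered, and $I\in\cF$ by Theorem \ref{teor:stable}.
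\end{proof}

\section{Length functions defined by measures}\label{sect:measures}
We construct length functions by taking suprema over chains of submodules, a method that goes back to \cite{NR,Vamos}. Call \emph{gauge} a map $g$ from the ideals of $D$ to $[0,\infty]$ such that
\begin{gather*}
g(D)=0,\qquad g(IJ)\leq g(I)+g(J),\\
g(I)=\inf\{g(H)\mid H\subseteq I\text{ is finitely generated}\}.
\end{gather*}
The \emph{factor ideals} of a sequence $x_1,\ldots,x_n$ in a module are the ideals $I_i:=(Dx_1+\cdots+Dx_{i-1}:x_i)$. If the module is $D/I$ and the sequence is the image of $x_1,\ldots,x_n\in D$, repeated use of \eqref{eq:colon} gives
\begin{equation}\label{eq:factor}
I=(I+x_1D+\cdots+x_nD)\,I_1\cdots I_n.
\end{equation}

\begin{prop}\label{prop:construction}
Let $\lambda$ be the pointwise supremum of a nonempty family of gauges. For a module $M$, let $L_\lambda(M)$ be the supremum of $\lambda(I_1)+\cdots+\lambda(I_n)$, where $I_1,\ldots,I_n$ are the factor ideals of a finite sequence in $M$. Then, $L_\lambda$ is a length function and $L_\lambda(D/I)\geq\lambda(I)$. Equality holds if $\lambda$ sends products to sums.
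\end{prop}
\begin{proof}
Write $L:=L_\lambda$. Clearly $L(0)=0$, $L$ is the supremum of its values on finitely generated submodules, and $L(D/I)\geq\lambda(I)$. The last claim follows from \eqref{eq:factor}. Let $N\subseteq M$. Concatenating a sequence in $N$ with a lifting of a sequence in $M/N$, and using that $\lambda$ reverses inclusions, we get $L(M)\geq L(N)+L(M/N)$.

Let $I\subseteq J$ be ideals and let $g$ be one of the gauges. If $x_1,\ldots,x_n\in J$, then $g(I)\leq g(x_1D+\cdots+x_nD)+L(J/I)$ by \eqref{eq:factor}. Taking the infimum over the sequences and then the supremum over $g$, we obtain
\begin{equation*}
\lambda(I)\leq\lambda(J)+L(J/I).
\end{equation*}
Now let $x_1,\ldots,x_n\in M$ and $M_i:=Dx_1+\cdots+Dx_i$. Let $I_i$ be the factor ideals of this sequence and $J_i$ those of its image in $M/N$. Then $J_i/I_i\simeq(N\cap M_i)/(N\cap M_{i-1})$, and thus
\begin{equation*}
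\sum_i\lambda(I_i)\leq\sum_i\lambda(J_i)+\sum_iL\left(\frac{N\cap M_i}{N\cap M_{i-1}}\right)\leq L(M/N)+L(N)
\end{equation*}
by the inequality already proved. Hence $L$ is additive.
\end{proof}

Let $\mu$ be a tight measure on $\Spec(D)^\cons$ and $\nu$ a tight measure on $\Br(D)$. If $Y$ is a compact set of finite measure in the relevant space and $0<t<\infty$, the maps
\begin{equation*}
I\mapsto\mu(Y\cap\V(I))\quad\text{and}\quad I\mapsto\int_Y\min\{v_P(I),t\}\,d\nu(P)
\end{equation*}
are gauges, by \ref{M:dini}. Taking suprema over $Y$ and $t$, we can make the following definition.

\begin{defin}
We denote by $\ell_\mu$ the length function $L_\lambda$ associated to $\lambda(I)=\mu(\V(I))$, and by $\ell_\nu$ the one associated to $\lambda(I)=\int v_P(I)\,d\nu(P)$.
\end{defin}

The letters $\mu$ and $\nu$ are reserved for measures on $\Spec(D)^\cons$ and on $\Br(D)$, respectively. By Proposition \ref{prop:construction},
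\begin{equation*}
\ell_\nu(D/I)=\int_{\Br(D)}v_P(I)\,d\nu(P)
\end{equation*}
for every ideal $I$; for a Dirac measure, this is a valuation length of \cite{NR}. The next proposition explains the meaning of $\ell_\mu$.

\begin{prop}\label{prop:integral}
Suppose that $D$ is countable, or that $\mu$ is a sum of point masses. Then, for every finitely generated module $M$,
\begin{equation*}
\ell_\mu(M)=\int_{\Spec(D)}\length_{D_P}(M_P)\,d\mu(P),
\end{equation*}
where in the second case the integral is read as a sum.
\end{prop}
\begin{proof}
By additivity, we may assume $M=D/I$. For a finite chain $\gamma$ of finitely generated submodules going from $0$ to $M$, let $n_\gamma(P)$ be the number of factors of $\gamma$ that do not vanish at $P$. Then $n_\gamma$ is a Borel function, it increases when $\gamma$ is refined, and $\sup_\gamma n_\gamma(P)=\length_{D_P}(M_P)$. Each $\gamma$ has a refinement with cyclic factors, so $\ell_\mu(M)=\sup_\gamma\int n_\gamma\,d\mu$.

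If $H,H'$ are finitely generated ideals, so is $H\cap H'$, and $(I+H)\cap(I+H')=I+(H\cap H')$. Hence the Schreier refinements of two such chains again consist of finitely generated modules, and the family $(n_\gamma)$ is upward directed. Directed suprema commute with sums. If $D$ is countable, the family is countable and the monotone convergence theorem applies.
\end{proof}

\begin{lemma}\label{lemma:muradical}
Let $J$ be a radical ideal, and let $N_x:=\V(xD+(J:x))$ for $x\in D$. If $\mu(N_x)=0$ for all $x$, then $\ell_\mu(D/J)=\mu(\V(J))$. Otherwise, $\ell_\mu(D/J)=\infty$.
\end{lemma}
\begin{proof}
Let $I_1,\ldots,I_n$ be the factor ideals of the image of $x_1,\ldots,x_n\in D$ in $D/J$. If $i<j$, then $(J:x_i)\subseteq I_i$ and $x_i\in I_j$, so $\V(I_i)\cap\V(I_j)\subseteq N_{x_i}$. In the first case, therefore, $\sum_i\mu(\V(I_i))\leq\mu(\V(J))$, and the claim follows.

Let $P\in N_x$ and $k\geq1$. If $dx^k\in J+x^{k+1}D$, then $d\in xD+(J:x^k)=xD+(J:x)\subseteq P$. Hence all factor ideals of the sequence $x^n,x^{n-1},\ldots,x$ are contained in $P$, and $\ell_\mu(D/J)\geq n\mu(N_x)$ for all $n$.
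\end{proof}

\section{The classification of length functions}\label{sect:classification}
In this section, $\ell$ is a length function on $D$ and $\tau(I):=\ell(D/I)$. We first extract a measure from each radical ideal and from each standard cell on which $\tau$ is finite.

\begin{prop}\label{prop:thin}
Let $J$ be a radical ideal with $\tau(J)<\infty$. Then, there is a unique Radon measure $\mu_J$ on $\V(J)^\cons$ such that $\tau(I)=\mu_J(\V(I))$ for all $I\supseteq J$.
\end{prop}
\begin{proof}
Let $R:=D/J$ and $x\in D$. Since $R$ is reduced, $xR\simeq x^nR$ for all $n\geq1$; as these modules have finite length, $\ell(xR/x^nR)=0$. If $I\supseteq J$, then $\rad(I)/I$ is a sum of quotients of such modules, and so $\tau(I)=\tau(\rad(I))$. By Lemma \ref{lemma:tau}\ref{tau:mod}, the map $\V(I)\mapsto\tau(I)$ is thus a well-defined content on the Zariski-closed subsets of $\V(J)$.

By \ref{M:clopen}, there is a unique Radon measure $\mu_J$ with $\mu_J(\V(J+H))=\tau(J+H)$ for all finitely generated $H$. For arbitrary $I\supseteq J$, both $\tau(I)$ and $\mu_J(\V(I))$ are the infimum of these values over $H\subseteq I$, by Lemma \ref{lemma:tau}\ref{tau:cont} and \ref{M:dini}.
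\end{proof}

The next result is related to the representation of positive functionals on groups of divisors by measures on valuations, as in \cite{GVF}. Here, however, $\tau$ may be infinite on all proper finitely generated ideals.

\begin{prop}\label{prop:thick}
Let $C$ be a standard cell with $\tau(Q_C)<\infty$. Then, there is a unique Radon measure $m_C$ on $C$ such that $m_C(E)=\tau(Q_E)$ for all closed $E\subseteq C$. If $I$ contains a power of $Q_C$, then
\begin{equation*}
\tau(I)=\int_Cv_P(I)\,dm_C(P).
\end{equation*}
\end{prop}
\begin{proof}
Let $C\subseteq B_\xi$ and $\fa:=\fa_\xi$. In this proof, $\fb$ and $\fc$ range over the finitely generated ideals containing a power of $\fa$. For $E\subseteq C$ closed, put $\fb[E]:=\fb+Q_E^k$, where $k\geq1$ and $\fa^k\subseteq\fb$. The localization of $\fb[E]$ at a prime $M$ is $\fb D_M$ if $M\in E^\uparrow$, and $D_M$ otherwise. Thus $\fb[E]$ does not depend on $k$, we have $\fa[E]=Q_E$, and $E\mapsto\fb[E]$ sends finite unions to intersections and arbitrary intersections to sums. Furthermore, $\tau(\fb[E])\leq k\tau(Q_C)<\infty$. By Lemma \ref{lemma:tau} and \ref{M:closed}, there is a unique Radon measure $m_\fb$ on $C$ with $m_\fb(E)=\tau(\fb[E])$ for all closed $E$. Let $m=m_C:=m_\fa$.

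The inclusion $\fb\subseteq\fb[E]$ induces a map
\begin{equation*}
\fb/(\fb\cdot\fc[E])\longrightarrow\fb[E]/(\fb\fc)[E],
\end{equation*}
which is an isomorphism at every prime. By Lemma \ref{lemma:tau}\ref{tau:inv}, it follows that $m_{\fb\fc}=m_\fb+m_\fc$.

Fix $\fb$ and an integer $q\geq1$. The function $v_P(\fb)$ is bounded on $C$, so $C$ is the disjoint union of finitely many Borel sets
\begin{equation*}
C_p:=\{P\in C\mid p\leq qv_P(\fb)<p+1\},\qquad p=0,1,2,\ldots
\end{equation*}
Let $E\subseteq C_p$ be compact. By \eqref{eq:compare}, we have $(\fa^{p+1})[E]\subseteq(\fb^q)[E]$ and, if $p\geq1$, also $(\fb^q)[E]\subseteq(\fa^{p-1})[E]$. Hence, in all cases,
\begin{equation*}
(p-1)m(E)\leq q\,m_\fb(E)\leq(p+1)m(E).
\end{equation*}
By regularity, the same holds with $C_p$ in place of $E$. Summing over $p$, we see that $m_\fb(C)$ and $\int_Cv_P(\fb)\,dm$ differ by at most $2m(C)/q$. As $q$ is arbitrary, $\tau(\fb[C])=\int_Cv_P(\fb)\,dm$.

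Finally, an ideal $I\supseteq Q_C^k$ is the directed union of the ideals $\fb[C]$ with $\fa^k\subseteq\fb\subseteq I$, and $v_P(I)=\inf_\fb v_P(\fb)$. The formula follows from Lemma \ref{lemma:tau}\ref{tau:cont} and \ref{M:dini}.
\end{proof}

\begin{defin}
A \emph{length triple} $(\cF,\mu,\nu)$ consists of a localizing system $\cF$, a tight measure $\mu$ on $\Spec(D)^\cons$, and a tight measure $\nu$ on $\Br(D)$ for which the non-idempotent primes form a null set. Let
\begin{equation*}
\cF_0:=\{I\in\cF\mid\ell_\mu(D/I)+\ell_\nu(D/I)<\infty\}.
\end{equation*}
The triple is \emph{reduced} if:
\begin{itemize}
\item $\cF$ is generated by $\cF_0$;
\item $\mu$ is carried by $\{\V(I)\mid I\in\cF_0\}$;
\item $\nu$ is carried by $\{\W(I)\mid I\in\cF_0\}$.
\end{itemize}
\end{defin}

Some normalization of this kind is necessary for uniqueness, since adding anything to an infinite value has no effect.

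\begin{teor}\label{teor:length}
Let $D$ be a Pr\"ufer domain. For every length triple $(\cF,\mu,\nu)$, the map
\begin{equation*}
\sigma_\cF+\ell_\mu+\ell_\nu
\end{equation*}
is a length function on $D$. Conversely, every length function on $D$ is of this form for exactly one reduced length triple.
\end{teor}
\begin{proof}
The first claim holds because a sum of length functions is a length function. Let now $\ell$ be given, let $\cG:=\{I\mid\tau(I)<\infty\}$, and let $\cF$ be the localizing system generated by $\cG$. The set $\cG$ is closed under passing to larger ideals and, by Lemma \ref{lemma:tau}\ref{tau:prod}, under products; hence it is closed under finite intersections.

By uniqueness, the measures $\mu_J$ of Proposition \ref{prop:thin}, for $J\in\cG$ radical, are compatible under restriction. Let $\mu$ be obtained by gluing them. Likewise, on each $B_\xi$ we glue the measures $m_C$ of Proposition \ref{prop:thick}, for $Q_C\in\cG$. The sum over $\xi$ of the results is a tight measure $m$ on $\Br(D)$. We define $\nu(E)$ to be the $m$-measure of the set of idempotent primes of $E$. Then $(\cF,\mu,\nu)$ is a length triple. Put $\ell':=\ell_\mu+\ell_\nu$.

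\medskip

\emph{Step 1: if $I\in\cG$, then $v_P(I)<\infty$ for $m$-almost all $P$.} The set where $v_P(I)=\infty$ is closed. Thus, it suffices to show that $m(C)=0$ for each standard cell $C$ contained in this set with $Q_C\in\cG$. By \eqref{eq:compare} and Lemma \ref{lemma:cellideal}\ref{cell:local}, we have $I\subseteq Q_C^n$ for all $n$. Proposition \ref{prop:thick} gives $n\,m(C)=\tau(Q_C^n)\leq\tau(I)<\infty$, and so $m(C)=0$.

\medskip

\emph{Step 2: if $J\in\cG$ is radical and $M$ is a $D/J$-module, then $\ell_\mu(M)=\ell(M)$ and $\ell_\nu(M)=0$.} The factor ideals $I_i$ of a sequence $x_1,\ldots,x_n$ in $M$ contain $J$, and thus
\begin{equation*}
\sum_i\mu(\V(I_i))=\sum_i\tau(I_i)=\ell(Dx_1+\cdots+Dx_n).
\end{equation*}
Hence $\ell_\mu(M)=\ell(M)$. By \eqref{eq:radical}, $v_P(J)\in\{0,\infty\}$ when $P$ is idempotent. By Step 1 we get $\ell_\nu(D/J)=0$, and therefore $\ell_\nu(M)=0$.

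\medskip

\emph{Step 3: if $C$ is a standard cell with $Q_C\in\cG$, and $I$ contains a power of $Q_C$, then $\ell'(D/I)=\tau(I)$.} Let $C_d$ be the set of non-idempotent primes of $C$, and for any ideal $H$ put $\delta(H):=\int_{C_d}v_P(H)\,dm$. By \eqref{eq:QC} and Step 1, $v_P(I)=0$ for $m$-almost all $P\notin C$. Hence, by Proposition \ref{prop:thick},
\begin{equation*}
\tau(I)=\delta(I)+\ell_\nu(D/I),
\end{equation*}
and we must show that $\ell_\mu(D/I)=\delta(I)$. Let $J:=\rad(Q_C)$. On $C$ we have $v_P(J)=v_P(P)$, which is positive exactly on $C_d$.

If $H\supseteq I$, then $\rad(H)\supseteq J$, so $v_P(\rad(H))$ vanishes on $C\setminus C_d$. By Propositions \ref{prop:thin} and \ref{prop:thick},
\begin{equation*}
\mu(\V(H))=\tau(\rad(H))=\delta(\rad(H))\leq\delta(H).
\end{equation*}
We apply this to the factor ideals $I_i$ of a sequence in $D/I$. Since $\delta$ sends products to sums, \eqref{eq:factor} gives $\sum_i\mu(\V(I_i))\leq\sum_i\delta(I_i)\leq\delta(I)$. Thus $\ell_\mu(D/I)\leq\delta(I)$.

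On the other hand, $D/(I+J^n)$ has a finite filtration whose factors are $D/J$-modules. By Step 2,
\begin{equation*}
\ell_\mu(D/I)\geq\ell_\mu(D/(I+J^n))=\tau(I+J^n)=\int_C\min\{v_P(I),nv_P(P)\}\,dm.
\end{equation*}
As $n\to\infty$, the last term tends to $\delta(I)$.

\medskip

\emph{Step 4: existence.} By Lemma \ref{lemma:generated}, a nonzero $\cF$-torsion module contains a copy of $D/I$ for some proper ideal $I\in\cG$. If $I$ is radical, then $\ell$ and $\ell'$ agree on $D/I$ by Step 2. If it is not, take $y$ and $C$ as in Proposition \ref{prop:devissage}. By Lemma \ref{lemma:cellideal}\ref{cell:power}, $Q_C$ contains a power of $I$, so $Q_C\in\cG$. By Step 3, $\ell$ and $\ell'$ agree on the nonzero submodule $(I+yD)/I\simeq D/(I:y)$. Lemma \ref{lemma:zorn} now shows that $\ell=\ell'$ on all $\cF$-torsion modules.

A module that is not $\cF$-torsion contains a copy of $D/I$ with $I\notin\cG$, so $\ell$ is infinite on it. Hence $\ell=\sigma_\cF+\ell_\mu+\ell_\nu$, and it follows that $\cF_0=\cG$. By construction, $\mu$ is carried by the sets $\V(I)$ with $I\in\cG$. The measure $\nu$ is carried by the finite unions $C_1\cup\cdots\cup C_n$ of standard cells with $Q_{C_i}\in\cG$, and such a union is contained in $\W(Q_{C_1}\cdots Q_{C_n})$. Thus the triple is reduced.

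\medskip

\emph{Step 5: uniqueness.} Let $(\cF',\mu',\nu')$ be any reduced triple giving $\ell$. Then $\cF'_0=\cG$, and so $\cF'=\cF$.

Let $J\in\cG$ be radical. By \eqref{eq:radical}, $\ell_{\nu'}(D/J)$ is $0$ or $\infty$; being finite, it is $0$. By Lemma \ref{lemma:muradical}, $\tau(J)=\ell_{\mu'}(D/J)=\mu'(\V(J))$. This applies also to the radical ideals containing $J$, so $\mu'$ and $\mu$ agree on the Zariski-closed subsets of $\V(J)$. By \ref{M:clopen}, they have the same restriction to $\V(J)$. Since both are carried by these sets, $\mu'=\mu$.

Subtracting finite values, we get $\ell_{\nu'}(D/I)=\ell_\nu(D/I)<\infty$ for all $I\in\cG$. By \eqref{eq:QC}, this implies that $\nu'(C)=\nu(C)<\infty$ for every standard cell $C$ with $Q_C\in\cG$. The closed subsets of such a cell are of the same kind, so $\nu$ and $\nu'$ have the same restriction to $C$. If $I\in\cG$, then $\W(I)\cap B_\xi$ is the increasing union of the cells $\{P\in B_\xi\mid v_P(I)\geq1/n\}$, which are of this kind by Lemma \ref{lemma:cellideal}\ref{cell:power}. A compact subset of $\Br(D)$ meets only finitely many $B_\xi$; thus, by tightness, $\nu$ and $\nu'$ have the same restriction to $\W(I)$. Since both are carried by these sets, $\nu'=\nu$.
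\end{proof}

The component $\cF$ is described by Theorem \ref{teor:stable}, so the two theorems together account for all length functions. As an application, we determine the form of those with a gap above $0$, which include the discrete length functions of \cite{length}.

\begin{cor}
Suppose that $\ell$ takes no value in some interval $(0,\varepsilon)$. Then, there are a localizing system $\cF$ and real numbers $c_P\geq0$ such that, for all $M$,
\begin{equation*}
\ell(M)=\sigma_\cF(M)+\sum_{P\in\Spec(D)}c_P\length_{D_P}(M_P),
\end{equation*}
where $0\cdot\infty=0$.
\end{cor}
\begin{proof}
Consider one of the Radon measures $\mu_J$ or $m_C$. If $E'\subseteq E$ are closed sets (Zariski-closed in the first case), the measure of $E\setminus E'$ is the length of a quotient of two ideals, so it is $0$ or at least $\varepsilon$. These differences include a basis of open sets. Hence each point of the support has mass at least $\varepsilon$, and the support is finite. If an idempotent $P$ had positive mass for $m_C$, the numbers $\tau(xD+Q_{\{P\}})=\min\{v_P(x),1\}\,m_C(\{P\})$ would include arbitrarily small positive ones. Thus $\nu=0$ and $\mu$ is a sum of point masses. The claim follows from Theorem \ref{teor:length} and Proposition \ref{prop:integral}, passing to the supremum over finitely generated submodules.
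\end{proof}

\section{Domains of dimension $1$}\label{sect:dim1}
Let $D$ have dimension $1$, and let $X$ be $\Max(D)$ with the inverse topology. The sets $\V(\fa)=\Min(\fa)$ are compact and open, so $X$ is locally compact and Hausdorff. By Lemma \ref{lemma:yosida}\ref{yosida:r}, the Zariski and the inverse topology agree on each $\V(\fa)$, and hence they agree there with the constructible topology. Therefore, cells, proper Zariski-closed sets and compact subsets of $X$ are the same thing, and $C^\uparrow=C$. Theorem \ref{teor:stable} takes the following form.

\begin{teor}\label{teor:dim1}
Let $D$ be a one-dimensional Pr\"ufer domain. Then, $\insstable(D)$ is order-isomorphic to the set of pairs $\cC\subseteq\cZ$ of saturated families of compact subsets of $X$ such that every member of $\cZ\setminus\cC$ contains an idempotent prime.
\end{teor}

Saturated families are a familiar object in disguise. A \emph{nucleus} of $X$ is a map $j$ from open sets to open sets such that $U\subseteq j(U)=j(j(U))$ and $j(U\cap U')=j(U)\cap j(U')$. The nuclei, ordered pointwise, form a lattice $N(X)$, which is dual to the lattice of sublocales of $X$ \cite[Chapter II]{Johnstone}.

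\begin{lemma}\label{lemma:nuclei}
The set of saturated families of compact subsets of $X$ is order-isomorphic to $N(X)$.
\end{lemma}
\begin{proof}
Passing to complements, we regard a nucleus as a map $k$ on closed sets that preserves finite unions and satisfies $k(k(F))=k(F)\subseteq F$. Given a family $\cA$, call a closed set \emph{$\cA$-perfect} if none of its nonempty relatively open subsets is contained in a member of $\cA$. The closure of a union of relatively open subsets of $\cA$-perfect sets is $\cA$-perfect. In particular, each closed set $F$ has a largest $\cA$-perfect subset $k_\cA(F)$, which is empty exactly when $F$ is $\cA$-scattered.

Let $H:=k_\cA(F\cup G)$. Then $H$ is the union of the $\cA$-perfect sets $H':=\overline{H\setminus G}\subseteq F$ and $\overline{H\setminus H'}\subseteq G$. Thus $k_\cA$ preserves finite unions, and it is a nucleus. If $\cA$ is saturated, it consists of the compact sets $C$ with $k_\cA(C)=\emptyset$.

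Conversely, given $k$, let $\cA$ be the family of compact sets $C$ with $k(C)=\emptyset$. If $k(F)=F$ and $U$ is an open subset of $F$ contained in some $C\in\cA$, then $F=k(F\setminus U)\cup k(F\cap C)\subseteq F\setminus U$. So $U=\emptyset$, and $F$ is $\cA$-perfect. If $k(F)\neq F$, a point of $F\setminus k(F)$ has a compact neighborhood $C$ in $F$ that is disjoint from $k(F)$. Then $k(C)\subseteq C\cap k(F)=\emptyset$, and $F$ is not $\cA$-perfect. Hence $k=k_\cA$, and so $\cA$ is saturated. Both constructions are monotone when read on open sets.
\end{proof}

\begin{cor}\label{cor:nuclei}
Let $D$ be a one-dimensional Pr\"ufer domain.
\begin{enumerate}[(a)]
\item\label{nuclei:ad} If $D$ is almost Dedekind, then $\insstable(D)\simeq N(X)$.
\item\label{nuclei:idem} If every maximal ideal is idempotent, then
\begin{equation*}
\insstable(D)\simeq\{(j_1,j_2)\in N(X)^2\mid j_1\leq j_2\}.
\end{equation*}
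\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem \ref{teor:dim1} and Lemma \ref{lemma:nuclei}. In the first case the condition on $\cZ\setminus\cC$ forces $\cC=\cZ$, and in the second it always holds.
\end{proof}

If $X$ is scattered, a saturated family is determined by the singletons it contains, and these are arbitrary. Thus part \ref{nuclei:ad} recovers the bijection between $\insstable(D)$ and the subsets of $\Max(D)$ found in \cite{derived}.

\begin{cor}
Let $D$ be an almost Dedekind domain. The length functions with $\ell(D)=\infty$ correspond bijectively to the pairs $(\cZ,\mu)$, where $\cZ$ is a saturated family of compact subsets of $X$ and $\mu$ is a tight measure on $X$, such that the members of $\cZ$ of finite measure carry $\mu$ and generate $\cZ$ as a saturated family.
\end{cor}
\begin{proof}
Every length triple has $\nu=0$, and a reduced triple gives $\ell(D)=\infty$ exactly when $\cF$ is proper. By Theorem \ref{teor:dim1}, proper localizing systems have the form $\{I\mid\V(I)\in\cZ\}$ for a unique saturated $\cZ$. If $J\neq(0)$ is radical, then $JD_P=PD_P$ for all $P\in\V(J)$, so the sets $N_x$ of Lemma \ref{lemma:muradical} are empty and $\ell_\mu(D/J)=\mu(\V(J))$. Hence the sets $\V(I)$ with $I\in\cF_0$ are the members of $\cZ$ of finite measure. Now apply Theorem \ref{teor:length}.
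\end{proof}

\begin{ex}\label{ex:algint}
Let $D$ be the integral closure of $\mathbb{Z}$ in $\overline{\mathbb{Q}}$. The derived sequence of the family of its localizations at maximal ideals is constant \cite{derived}, so it gives no information. Every maximal ideal is idempotent, and thus $\insstable(D)$ is given by Corollary \ref{cor:nuclei}\ref{nuclei:idem}.

For the length functions, take as $(\fa_\xi)$ the ideals $pD$, with $p$ a prime number. Then $\Br(D)=X$ and $v_P(p)=1$ on $\V(p)$. Let $\nu$ be the measure such that, for each number field $L$ and each prime $\mathfrak{p}$ of $L$ over $p$, the set of primes of $D$ over $\mathfrak{p}$ has mass $\log p\cdot[L_{\mathfrak{p}}:\mathbb{Q}_p]/[L:\mathbb{Q}]$. For a nonzero $x\in D\cap L$, we obtain
\begin{equation*}
\ell_\nu(D/xD)=\int_Xv_P(x)\,d\nu(P)=\frac{\log|N_{L/\mathbb{Q}}(x)|}{[L:\mathbb{Q}]}.
\end{equation*}
The absolute Galois group of $\mathbb{Q}$ preserves $\nu$ and acts transitively on each of the infinite sets $\V(p)$, so points have measure zero. It follows that $\ell_\nu(M_P)=0$ for every torsion module $M$ and every maximal ideal $P$, although $0<\ell_\nu(D/2D)<\infty$. Thus the measures of Theorem \ref{teor:length} cannot be replaced by sums over primes.
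\end{ex}

\begin{thebibliography}{99}

\bibitem{GVF}
I.~Ben Yaacov, P.~Destic, E.~Hrushovski, and M.~Szachniewicz.
\newblock Globally valued fields: foundations.
\newblock arXiv:2409.04570.

\bibitem{BB}
W.~Brandal and E.~Barbut.
\newblock Localizations of torsion theories.
\newblock {\em Pacific J. Math.}, 107(1):27--37, 1983.

\bibitem{DST}
M.~Dickmann, N.~Schwartz, and M.~Tressl.
\newblock {\em Spectral Spaces}.
\newblock Cambridge University Press, Cambridge, 2019.

\bibitem{Folland}
G.~B. Folland.
\newblock {\em Real Analysis}, second edition.
\newblock Wiley, New York, 1999.

\bibitem{FH}
M.~Fontana and J.~A. Huckaba.
\newblock Localizing systems and semistar operations.
\newblock In {\em Non-Noetherian Commutative Ring Theory}, pages 169--197. Kluwer, Dordrecht, 2000.

\bibitem{Gilmer}
R.~Gilmer.
\newblock {\em Multiplicative Ideal Theory}.
\newblock Marcel Dekker, New York, 1972.

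\bibitem{Halmos}
P.~R. Halmos.
\newblock {\em Measure Theory}.
\newblock Van Nostrand, New York, 1950.

\bibitem{HT}
A.~Horn and A.~Tarski.
\newblock Measures in Boolean algebras.
\newblock {\em Trans. Amer. Math. Soc.}, 64:467--497, 1948.

\bibitem{Johnstone}
P.~T. Johnstone.
\newblock {\em Stone Spaces}.
\newblock Cambridge University Press, Cambridge, 1982.

\bibitem{NR}
D.~G. Northcott and M.~Reufel.
\newblock A generalization of the concept of length.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 16:297--321, 1965.

\bibitem{towards}
D.~Spirito.
\newblock Towards a classification of stable semistar operations on a Pr\"ufer domain.
\newblock {\em Comm. Algebra}, 46(4):1831--1842, 2018.

\bibitem{length}
D.~Spirito.
\newblock Decomposition and classification of length functions.
\newblock {\em Forum Math.}, 32(5):1109--1129, 2020.

\bibitem{derived}
D.~Spirito.
\newblock The derived sequence of a pre-Jaffard family.
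\newblock arXiv preprint, February 2021.

\bibitem{radical}
D.~Spirito.
\newblock Radical semistar operations.
\newblock arXiv:2207.07366.

\bibitem{Stenstrom}
B.~Stenstr\"om.
\newblock {\em Rings of Quotients}.
\newblock Springer, New York, 1975.

\bibitem{Stone}
A.~H. Stone.
\newblock Kernel constructions and Borel sets.
\newblock {\em Trans. Amer. Math. Soc.}, 107:58--70, 1963.

\bibitem{Vamos}
P.~V\'amos.
\newblock Additive functions and duality over Noetherian rings.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 19:43--55, 1968.

\bibitem{Yosida}
K.~Yosida.
\newblock On the representation of the vector lattice.
\newblock {\em Proc. Imp. Acad. Tokyo}, 18:339--342, 1942.

\bibitem{Zanardo}
P.~Zanardo.
\newblock Multiplicative invariants and length functions over valuation domains.
\newblock {\em J. Commut. Algebra}, 3(4):561--587, 2011.

\end{thebibliography}
\end{document}
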